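\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}

\title{On holonomy of homogeneous Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The holonomy algebras of locally homogeneous Lorentzian manifolds are determined in all dimensions. Each of them is realized by a left-invariant metric on a solvable Lie group.

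\medskip
\noindent{\bf AMS Mathematics Subject Classification 2020:} 53C29; 53C30; 53C50; 53B30.

\noindent{\bf Keywords:} Lorentzian manifold; homogeneous space; holonomy algebra; Walker metric; weak curvature tensor.
\end{abstract}

\section{Introduction}

The holonomy algebras of Riemannian manifolds \cite{Berger,Besse} and of Lorentzian manifolds \cite{BBI,Leistner,Gal06} are known. A basic question is which of them remain when the metric is required to be homogeneous. In the Riemannian signature this subject goes back to Kostant \cite{Kostant}. The answer follows from Berger's list and the flatness of homogeneous Ricci-flat spaces \cite{AK,Spiro}: only the holonomy algebras of symmetric spaces remain.

In the Lorentzian signature there are results for special classes of homogeneous spaces. Symmetric spaces are classified in \cite{CW}, and naturally reductive spaces are studied in \cite{EG}. Homogeneous plane waves and pp-waves, whose holonomy is abelian by definition, are treated in \cite{BO,GGN,GL16,GRV}. The holonomy of Ambrose--Singer connections, rather than of the Levi-Civita connection, is considered in \cite{GrL}. To our knowledge, the general question has remained open.

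In this paper we answer it for all locally homogeneous Lorentzian manifolds. Of the four types of special Lorentzian holonomy algebras only $\h\ltimes\R^n$ survives. Moreover, $\h$ must be the holonomy algebra of a Riemannian symmetric space, with exactly one exception: $\su(2)\ltimes\R^4$ in dimension six.

We follow the scheme by which Dikarev \cite{Dikarev} classified the holonomy algebras of Lorentzian Weyl connections. The curvature is split into components along the invariant subspaces. These are restricted by the Bianchi identities and first prolongations, and the remaining algebras are realized by Walker metrics. For metric connections the components were described by Galaev \cite{Gal05} and Leistner \cite{Leistner}. We combine this scheme with the equations for Killing fields. On a flat factor of the screen these equations force the weak curvature tensor to be a finite sum of exponentials, and the Bianchi identities then become conditions on the frequencies.

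Section~\ref{PrelimSec} contains the background, and Section~\ref{MainSec} the statements of the results. In Section~\ref{CurvSec} we describe the curvature and the Killing fields in the presence of a parallel isotropic line. In Section~\ref{AuxSec} we find the invariant tensors along flat factors. Theorems~\ref{ParTh} and~\ref{ClassTh} are proved in Sections~\ref{ParSec} and~\ref{ClassSec}. The examples proving Theorem~\ref{RealTh} are constructed in Section~\ref{RealSec}.

\section{Preliminaries}
\label{PrelimSec}

All manifolds are connected. The metric is denoted by $g$ or $(\cdot,\cdot)$ and is extended bilinearly to complexifications. We write
$$R(Z_1,Z_2)=[\nabla_{Z_1},\nabla_{Z_2}]-\nabla_{[Z_1,Z_2]},\qquad R(Z_1,Z_2,Z_3,Z_4)=(R(Z_1,Z_2)Z_3,Z_4),$$
and $(X\wedge Y)Z=(X,Z)Y-(Y,Z)X$.

\begin{definition}
A pseudo-Riemannian manifold is called locally homogeneous if every tangent space is spanned by the values of local Killing fields.
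\end{definition}

Such a metric is real analytic. We use two standard consequences of analyticity \cite{KN}. First, the holonomy algebra is spanned by the values of the tensors $\nabla^jR$, $j\geqslant0$, at any one point $o$. In particular, it does not change when the manifold is replaced by a coordinate neighbourhood, and we make this replacement freely. Second, an element of $\so(T_oM)$ annihilating all $\nabla^jR$ is the covariant derivative of a local Killing field vanishing at $o$.

The factors of a locally homogeneous product are locally homogeneous, because the tangential part of a Killing field along a factor is a Killing field.

\begin{definition}
A subalgebra $\h\subset\so(n)$ is of symmetric type if it is the holonomy algebra of an $n$-dimensional Riemannian symmetric space. A Euclidean factor is allowed.
\end{definition}

\begin{theorem}
\label{RiemTh}
{\rm(a) \cite{Berger,Besse,Wang}} An irreducible Riemannian holonomy algebra is either of symmetric type or one of $\su(m)$, $\mathfrak{sp}(m)$, $G_2$, $\mathfrak{spin}(7)$. Each of the latter annihilates a non-zero spinor. A Riemannian metric whose holonomy algebra annihilates a non-zero spinor is Ricci-flat.

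{\rm(b) \cite{AK,Spiro}} A locally homogeneous Ricci-flat Riemannian manifold is flat.
\end{theorem}

Thus the holonomy algebra of a locally homogeneous Riemannian manifold is of symmetric type.

A subalgebra of $\so(1,n+1)$ is \textsl{weakly irreducible} if it has no proper non-degenerate invariant subspace. The stabilizer of an isotropic line $\R p$ is
$$\so(1,n+1)_{\R p}=(\R\oplus\so(n))\ltimes\R^n.$$
Its elements are written as $(a,A,X)$, and the ideal $\R^n$ consists of the bivectors $p\wedge X$.

\begin{theorem}[\cite{BBI,Leistner}]
\label{LorTh}
Let $\g\subset\so(1,n+1)_{\R p}$, $n\geqslant1$, be a weakly irreducible holonomy algebra, and let $\h$ be its projection to $\so(n)$. Then there are decompositions
\begin{equation}
\label{BlockEq}
\R^n=\R^{n_0}\oplus\R^{n_1}\oplus\dots\oplus\R^{n_r},\qquad \h=\h_1\oplus\dots\oplus\h_r,
\end{equation}
where $\h_\alpha\subset\so(n_\alpha)$ is an irreducible Riemannian holonomy algebra acting trivially on the other summands. The algebra $\g$ is of one of the following types.

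{\bf Type 1:} $(\R\oplus\h)\ltimes\R^n$.

{\bf Type 2:} $\h\ltimes\R^n$.

{\bf Type 3:} $\{(\varphi(A),A,0)\mid A\in\h\}\ltimes\R^n$, where $\varphi:\h\to\R$ is non-zero and vanishes on $[\h,\h]$.

{\bf Type 4:} $\{(0,A,X+\psi(A))\mid A\in\h,\ X\in\R^m\}$, where $m<n$, $\h\subset\so(m)$, and the map $\psi:\h\to\R^{n-m}$ is surjective and vanishes on $[\h,\h]$.
\end{theorem}

All these algebras are holonomy algebras of Lorentzian manifolds \cite{Gal06}.

\section{Main results}
\label{MainSec}

Let $\g\subset\so(1,n+1)$ be the holonomy algebra of a locally homogeneous Lorentzian manifold~$M$. If $\g$ is irreducible, then $\g=\so(1,n+1)$ by \cite{DO}.

Suppose that $\g$ has a proper non-degenerate invariant subspace. By Wu's theorem \cite{Wu}, $M$ is locally the product of a Riemannian manifold and either $(\R,-dt^2)$ or a Lorentzian manifold with weakly irreducible holonomy algebra. Both factors are locally homogeneous. In dimension two the only weakly irreducible algebra is $\so(1,1)$.

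It remains to consider a weakly irreducible algebra $\g\subset\so(1,n+1)_{\R p}$ with $n\geqslant1$.

\begin{theorem}
\label{ParTh}
Let $M$ be a locally homogeneous Lorentzian manifold of dimension $n+2\geqslant3$ with weakly irreducible holonomy algebra $\g\subset\so(1,n+1)_{\R p}$. Then $\g$ annihilates $p$, i.e., $M$ locally admits a parallel isotropic vector field.
\end{theorem}

\begin{theorem}
\label{ClassTh}
Under the assumptions of Theorem~\ref{ParTh}, $\g$ is conjugate to one of the following algebras:
\begin{itemize}
\item $\h\ltimes\R^n$, where $\h\subset\so(n)$ is of symmetric type;
\item $\su(2)\ltimes\R^4$, where $n=4$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{RealTh}
The algebras $\so(1,n+1)$ and all algebras from Theorem~\ref{ClassTh} are holonomy algebras of left-invariant Lorentzian metrics on solvable Lie groups.
\end{theorem}

An algebra of symmetric type is the holonomy algebra of the product of a Euclidean space and a symmetric space of non-compact type. Such a product is a solvable Lie group with a left-invariant metric. We obtain the complete list.

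\begin{corollary}
\label{ListCor}
A subalgebra $\g\subset\so(1,n+1)$ is the holonomy algebra of a locally homogeneous Lorentzian manifold if and only if it is conjugate to
$$\g_0\oplus\mathfrak k\subset\so(1,k+1)\oplus\so(n-k),\qquad -1\leqslant k\leqslant n,$$
where $\mathfrak k$ is of symmetric type and $\g_0$ is one of the following:
\begin{itemize}
\item $\so(1,k+1)$;
\item $\h\ltimes\R^k$, where $k\geqslant1$ and $\h\subset\so(k)$ is of symmetric type;
\item $\su(2)\ltimes\R^4$, where $k=4$.
\end{itemize}
Each of these algebras occurs for a left-invariant metric on a solvable Lie group.
\end{corollary}

\begin{corollary}
If a non-flat locally homogeneous Lorentzian manifold admits a non-zero parallel spinor, then its holonomy algebra is $\R^k$ or $\su(2)\ltimes\R^4$. Locally, the parallel spinors then span a half or a quarter of the spinor bundle, respectively.
\end{corollary}

\begin{proof}
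By Theorem~\ref{RiemTh}, a non-zero algebra of symmetric type annihilates no non-zero spinor. Neither does $\so(1,1)$. So in Corollary~\ref{ListCor} we have $\mathfrak k=0$, and $\g_0$ is $\R^k$ or $\su(2)\ltimes\R^4$. The algebra $\R^k$ annihilates exactly the spinors $s$ with $p\cdot s=0$, and $\su(2)$ annihilates half of these.
\end{proof}

\section{Curvature tensors and Killing fields}
\label{CurvSec}

From here to the end of Section~\ref{ClassSec}, $M$ satisfies the assumptions of Theorem~\ref{ParTh}, and $o\in M$ is a fixed point. Let $\ell$ be the parallel distribution of isotropic lines. It is unique, since two such distributions would span a proper non-degenerate one. In Walker coordinates \cite{Walker},
\begin{equation}
\label{WalkerEq}
g=2\,dv\,du+h_{ij}\,dx^idx^j+2A_i\,dx^idu+H\,(du)^2,\qquad \partial_vh_{ij}=\partial_vA_i=0.
\end{equation}
The field $p=\partial_v$ spans $\ell$ and satisfies $\nabla p=\frac12\partial_vH\,du\otimes p$. So $p$ is parallel along the leaves $u=\mathrm{const}$ of $\ell^\perp$. By $q$ we denote any vector with $(p,q)=1$.

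The \textsl{screen bundle} $S=\ell^\perp/\ell$ is Euclidean, and its holonomy algebra is $\h$. The letters $X,Y,W$ stand for vectors in $\ell^\perp$ and for their classes in $S$. For a subbundle $E\subset S$, let $\hat E\subset\ell^\perp$ be its preimage. Then $\hat E^\perp$ is the preimage of $E^\perp\subset S$.

Let $\rho$ and $R^S$ be the curvature tensors of $\ell$ and $S$. Thus $\rho=\frac12d(\partial_vH)\wedge du$. Put
$$\lambda=\rho(p,q),\qquad w(X)=\rho(X,q),\qquad R_0(X,Y)=R^S(X,Y),\qquad P(X)=R^S(X,q).$$
The following facts are contained in \cite{Gal05,Leistner}. We include the short proof.

\begin{lemma}
\label{CurvLemma}
{\rm(a)} One has $R(p,X)=0$, $\rho(X,Y)=0$ and $R^S(p,\cdot)=0$.

{\rm(b)} Replacing $q$ by $q+W$ changes $P(X)$ by $R_0(X,W)$. Moreover, $P$ is a weak curvature tensor:
\begin{equation}
\label{CycEq}
(P(X)Y,W)+(P(Y)W,X)+(P(W)X,Y)=0.
\end{equation}

{\rm(c)} Let $E\subset S$ be parallel, $X\in\hat E$ and $Y\in\hat E^\perp$. Then $R(X,Y)=0$. For every $Z$, the vector $R(X,Z)Y=R(Y,Z)X$ lies in $\ell$, and it is zero if $Z\in\ell^\perp$.
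\end{lemma}

\begin{proof}
Since $\hat E$ is parallel, $R(\cdot,\cdot,X,Y)=0$ for $X\in\hat E$, $Y\in\hat E^\perp$. By pair symmetry, $R(X,Y)=0$. The Bianchi identity gives $R(X,Z)Y=R(Y,Z)X\in\hat E\cap\hat E^\perp=\ell$. For $Z\in\ell^\perp$ we get $R(X,Z,Y,q)=R(Y,q,X,Z)=0$. This proves (c).

Part (a) follows from (c) with $E=S$ and pair symmetry. Equation \eqref{CycEq} is the Bianchi identity for $R(X,Y,W,q)$, and the first claim of (b) is clear.
\end{proof}

For a Killing field $K$ put $\Phi_K=\nabla K$. Then \cite{Kostant}
\begin{equation}
\label{KostantEq}
\nabla_Z\Phi_K=R(Z,K),\qquad \mathcal L_K=\nabla_K-\Phi_K.
\end{equation}
Killing fields preserve $\ell$. So $\Phi_K$ acts on $\ell$ by a scalar $b_K$ and on $S$ by a skew-symmetric operator~$B_K$. A Killing field which is tangent to a leaf of $\ell^\perp$ at one point is tangent to the whole leaf, and $b_K$ is constant on that leaf by \eqref{KostantEq} and Lemma~\ref{CurvLemma}(a).

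Let $\Sigma$ be the leaf through $o$, and let $N=\Sigma/\ell$ be the Riemannian manifold with metric $h_{ij}$. Its curvature tensor is $R_0$. The Killing fields tangent to $\Sigma$ project to Killing fields of $N$, so $N$ is locally homogeneous.

A \textsl{tensor of weight $k$} is a section of $S^{\otimes r}\otimes\ell^{\otimes k}$. As $TM/\ell^\perp\cong\ell^*$, a component that involves $q$ exactly $k$ times and does not depend on the choice of $q$ has weight $k$. Using $p$, we regard such a tensor $\sigma$ as a tensor on $S$, and in this way we define $|\sigma|$. We call $\sigma$ \textsl{invariant} if $\mathcal L_K\sigma=0$ for all Killing fields $K$, i.e.,
\begin{equation}
\label{InvEq}
\nabla_K\sigma=k\,b_K\,\sigma+B_K\cdot\sigma .
\end{equation}
An invariant tensor vanishes either everywhere or nowhere, and an invariant function is constant.

Denote by $D$ the covariant derivative along $\ell^\perp$. If $\sigma$ is invariant and parallel along $\ell$, then so is $D\sigma$, and it has the same weight.

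\begin{lemma}
\label{KillLemma}
Let $E\subset S$ be parallel, and let $K$ be a Killing field. Suppose that at some point $K\in\hat E^\perp$ and $\Phi_KX=(W,X)p$ for all $X\in\hat E$, where $W\in E$. Then at this point, for $X,X'\in\hat E$,
\begin{equation}
\label{KillEq}
(\nabla_XR)(K,q,X',q)=\big(P(X)X'+P(X')X,\,W\big)-(W,X)\,w(X')-(W,X')\,w(X).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{CurvLemma}(c), $(\nabla_qR)(K,X)=0$. The second Bianchi identity and $\mathcal L_KR=0$ show that the left-hand side equals
$$(\nabla_KR)(X,q,X',q)=(\Phi_K\cdot R)(X,q,X',q).$$
Since $\Phi_K$ is skew-symmetric, $\Phi_Kq\equiv-W$ modulo $\hat E^\perp$. Vectors from $\hat E^\perp$ do not contribute, again by Lemma~\ref{CurvLemma}(c). Expanding $\Phi_K\cdot R$ gives \eqref{KillEq}.
\end{proof}

\section{Auxiliary results}
\label{AuxSec}

Recall that the first prolongation
$$\so(U)^{(1)}=\{B:U\to\so(U)\mid B(x)y=B(y)x\}$$
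of the orthogonal algebra of a Euclidean space $U$ is zero. The next lemma is a version of the classical description of transitive groups of Euclidean motions, cf.~\cite{Milnor}.

\begin{lemma}
\label{FlatLemma}
Let $E\subset S$ be preserved by the Killing fields and parallel along $\ell^\perp$, and let $R_0(E,\cdot)=0$. Let $L$ be the integral manifold of $\hat E$ through $o$. Trivialize $S$ along $L$ by a parallel frame. Let $x:L\to E_o$ be the map with $x(o)=0$ whose differential is the projection $\hat E\to E$.

Then there exist a subspace $U\subset E_o$, a vector $c\in U$ and a linear map $B:E_o\to\so(S_o)$ vanishing on $U^\perp\subset E_o$ with the following properties. The operators $B(x)$ commute, preserve $E_o$ and annihilate~$U$. Every invariant tensor $\sigma$ of weight $k$ which is parallel along $\ell$ is given on $L$ near $o$ by
\begin{equation}
\label{ExpEq}
\sigma(x)=e^{k(c,x)}\exp(B(x))\cdot\sigma(0).
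\end{equation}
\end{lemma}

\begin{proof}
The bundle $S$ is flat along $L$, and the projection $\hat E\to E$ is a closed 1-form on $L$ because $\nabla$ is torsion-free. So $x$ is well defined.

A Killing field $K$ tangent to $L$ at $o$ is tangent to $L$ everywhere. By \eqref{KostantEq}, $b_K$ and $B_K$ are constant on $L$, and $K$ projects to the vector field $K(0)+B_Kx$ on $E_o$. The triples $(b_K,B_K,K(0))$ form a Lie algebra $\mathfrak a$ acting on $E_o$ by Euclidean motions. The action is transitive, since an open orbit of a group of isometries is closed.

A Levi subalgebra of $\mathfrak a$ embeds into $\so(S_o)$. Hence it generates a compact group of motions and has a fixed point. Therefore the radical $\mathfrak r$ of $\mathfrak a$ is transitive as well.

The operators $B_K$, $K\in\mathfrak r$, form a solvable subalgebra of $\so(S_o)$, so they commute. Thus $[\mathfrak r,\mathfrak r]$ consists of translations $(0,0,y)$. Let $U^\perp$ be the space of these vectors $y$. It is preserved by the operators $B_K$, $K\in\mathfrak r$, and
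$$B_KK'(0)-B_{K'}K(0)\in U^\perp\qquad\text{for } K,K'\in\mathfrak r.$$
Choose a linear map $x\mapsto K_x\in\mathfrak r$ with $K_x(0)=x$ and $K_y=(0,0,y)$ for $y\in U^\perp$. Put $B(x)=B_{K_x}$ and $(c,x)=b_{K_x}$. The displayed relation says that the map $U\ni x\mapsto B(x)|_U$ belongs to $\so(U)^{(1)}=0$. So $B(x)U=0$.

By \eqref{InvEq}, $\sigma$ is constant in the directions of $U^\perp$. For $x\in U$, the line $tx$ is an integral curve of $K_x$, and integrating \eqref{InvEq} along it gives \eqref{ExpEq}.
\end{proof}

The right-hand side of \eqref{ExpEq} is analytic on all of $E_o$ and has norm $e^{k(c,x)}|\sigma(0)|$. We will use it to extend identities from a neighbourhood of $0$ to $E_o$.

\begin{lemma}
\label{AlgLemma}
Let $E$ be a Euclidean space, and let $P:E\to\so(E)$ be a linear map satisfying \eqref{CycEq}. If $P(X)\cdot P=0$ for all $X$, then $P=0$.
\end{lemma}

\begin{proof}
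The assumption means that $[P(X),P(Y)]=P(P(X)Y)$. Hence all $P(X)$ preserve $E_0=\ker P$ and $E_1=E_0^\perp$. For $X,Y\in E_1$ we get $P(X)Y+P(Y)X\in E_0\cap E_1=0$. So $(P(X)Y,W)$ is totally skew-symmetric on $E_1$, and it vanishes there by \eqref{CycEq}. For $X\in E_1$ and $Y,W\in E_0$, equation \eqref{CycEq} reads $(P(X)Y,W)=0$.
\end{proof}

For the rest of this section assume that $\rho=0$, and choose the coordinates so that $p$ is parallel. Then $p$ is a Killing field with $\Phi_p=0$, so every invariant tensor is parallel along $\ell$. If $\sigma$ is invariant of weight $k$ and $D\sigma=0$, then $\nabla\sigma=du\otimes\sigma'$, where $\sigma'$ is invariant of weight $k+1$. The Ricci identity gives
\begin{equation}
\label{RicciEq}
D_X\sigma'=P(X)\cdot\sigma .
\end{equation}

A \textsl{block} is a parallel subbundle $E\subset S$ defined by one of the summands $\R^{n_\alpha}$, $\alpha\geqslant1$, in \eqref{BlockEq}. Its holonomy algebra is denoted by $\h_E$. Killing fields preserve each block, because their flows preserve $\h$ and the finite set of blocks. We call a block $E$ \textsl{flat} if $R_0(E,\cdot)=0$.

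Let $E$ be a flat block. From now on $P(X)$ denotes the restriction of $R^S(X,q)$ to $E$. It does not depend on $q$, so $P$ is an invariant tensor of weight $1$. It is non-zero because $\h_E\ne0$. Lemma~\ref{CurvLemma}(c) and the second Bianchi identity give
\begin{equation}
\label{CodazziEq}
(D_XP)(X')=(D_{X'}P)(X),\qquad P(Y)=0\ \text{ and }\ D_YP=0\quad\text{for } Y\in E^\perp.
\end{equation}
Apply Lemma~\ref{FlatLemma} to $E$ and decompose $P(0)$ into joint eigenvectors of the operators $B(x)$. On $L$ we obtain a finite sum
\begin{equation}
\label{SumEq}
P=\sum_{\mu\in U}e^{(k_\mu,x)}P_\mu,\qquad k_\mu=c+i\mu,\qquad B(x)\cdot P_\mu=i(\mu,x)P_\mu,\qquad P_{-\mu}=\overline{P_\mu}.
\end{equation}

\begin{lemma}
\label{FreqLemma}
{\rm(a)} There exists $\mu$ with $k_\mu\ne0$ and $P_\mu\ne0$.

{\rm(b)} If $k_\mu\ne0$, then $P_\mu(X)=(k_\mu,X)\,k_\mu\wedge\beta_\mu$ for some $\beta_\mu\in E_o\otimes\C$, and $k_\mu\wedge\beta_\mu\in\h_E\otimes\C$. If $\mu\ne0$, one can choose $\beta_\mu$ so that $B(x)\beta_\mu=i(\mu,x)\beta_\mu$.
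\end{lemma}

\begin{proof}
(a) Otherwise $c=0$ and $P$ is constant on $L$. By \eqref{CodazziEq}, $DP$ vanishes at $o$, hence everywhere. By \eqref{RicciEq}, the tensor $P'$ is an affine function of $x$ with derivative $P(X)\cdot P$. It is bounded by Lemma~\ref{FlatLemma}. So $P(X)\cdot P=0$, and Lemma~\ref{AlgLemma} gives $P=0$, a contradiction.

(b) The exponentials in \eqref{SumEq} are linearly independent. So each $P_\mu$ takes values in $\h_E\otimes\C$ and satisfies \eqref{CycEq}, and \eqref{CodazziEq} gives
$$(k_\mu,X)P_\mu(X')=(k_\mu,X')P_\mu(X).$$
Thus $P_\mu(X)=(k_\mu,X)C$ for a bivector $C$. Equation \eqref{CycEq} says that $k_\mu\wedge C=0$, so $C=k_\mu\wedge\beta_\mu$. Since $B(x)k_\mu=0$, we may replace $\beta_\mu$ by its component in the eigenspace corresponding to $\mu$.
\end{proof}

\section{Proof of Theorem~\ref{ParTh}}
\label{ParSec}

We have to show that $\rho=0$. The function $\lambda=\frac12\partial_v^2H$ is invariant, hence constant. So
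$$H=\lambda v^2+fv+H_0,\qquad \partial_vf=\partial_vH_0=0.$$

Suppose that $\sigma\ne0$ is an invariant tensor of weight $k>0$ whose norm $|\sigma|=e^{k\phi}$ does not depend on $v$. Then the vector field $e^\phi p$ is invariant, and so is its connection form
\begin{equation}
\label{AlphaEq}
\alpha=d\phi+\big(\lambda v+\tfrac12f\big)\,du .
\end{equation}

{\bf Case 1.} Suppose that $\lambda\ne0$. We simplify the coordinates as in \cite{GL10}. A shift of $v$ by a function of $(x^i,u)$ makes $f=0$. Taking new coordinates $x^i$ that are constant along $\partial_u-h^{ij}A_j\partial_i$ makes $A_i=0$.

Now $\rho=\lambda\,dv\wedge du$, so the distribution $\ker\rho=\Span\{\partial_i\}$ is invariant. Let $q=\partial_u-\frac12H\partial_v$. This is the isotropic vector orthogonal to $\ker\rho$ with $(p,q)=1$. The expressions
$$(\nabla_{\partial_i}q,\partial_j)=\tfrac12\partial_uh_{ij},\qquad (\nabla_qq,\partial_i)=-\tfrac12\partial_iH_0$$
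define invariant tensors of weights $1$ and $2$, and they do not depend on $v$.

If both vanish, then $g$ is the product of a surface and a Riemannian manifold of dimension $n\geqslant1$. This contradicts weak irreducibility. Otherwise one of them defines $\phi$ and $\alpha$ as above. Then the invariant function
$$\alpha(e^{-\phi}q)=e^{-\phi}(\partial_u\phi+\lambda v)$$
is not constant, which is again a contradiction.

{\bf Case 2.} Suppose that $\lambda=0$ and $\rho\ne0$. Then $w(X)=\frac12Xf$ is a non-zero invariant tensor of weight $1$, and it is parallel along $\ell$. Put $e^\phi=|w|$.

We claim that $Dw\ne0$. Otherwise $\phi$ depends only on $u$, and \eqref{AlphaEq} becomes $\alpha=(\phi'+\frac12f)\,du$. Both $\alpha$ and $e^\phi du$ are invariant, so their ratio is constant. Then $f$ depends only on $u$, and $w=0$, which is false.

Next we find a Killing field $K$ with $K(o)=p$ and $\Phi_K(o)$ nilpotent. Take any Killing field with $K(o)=p$. As $e^\phi p$ is invariant and parallel along $\ell$, we have $b_K=0$ at $o$, hence on $\Sigma$. By \eqref{KostantEq}, along the $v$-line through $o$ we have $K=p$, and $\Phi_K$ is parallel. In a parallel frame along this line, with $v(o)=0$, it follows that
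$$\nabla^jR(v)=\exp(v\Phi_K)\cdot\nabla^jR(0).$$
The metric \eqref{WalkerEq} and its inverse are polynomial in $v$, and the frame $\partial_v$, $\partial_i$, $\partial_u-\frac12H\partial_v$ is parallel along the line. So the left-hand side is polynomial in $v$. Therefore the semisimple part of $\Phi_K(o)$ annihilates all $\nabla^jR$. It is thus the derivative of a Killing field vanishing at $o$, and we subtract this field from $K$.

Now $B_K(o)=0$. The projection of $K$ to $N$ is a Killing field with zero 1-jet at a point, so it vanishes. Hence on $\Sigma$
$$K=\eta\,p,\qquad \Phi_KX=(W,X)\,p,$$
where $\eta$ is a function on $N$ with $\eta(o)=1$, and $W$ is its gradient. Since $\nabla_X\Phi_K=\eta R(X,p)=0$, the field $W$ is parallel along $\Sigma$.

Let $E\subset S$ consist of the vectors annihilated by the values of $R_0$ and of all its $D$-derivatives. On each leaf, $E$ corresponds to the Euclidean de Rham factor. It contains $W$ and satisfies the assumptions of Lemma~\ref{FlatLemma}.

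Apply Lemma~\ref{KillLemma} to the whole bundle $S$. Since $(\nabla_XR)(p,q,X',q)=(D_Xw)(X')$, we obtain
\begin{equation}
\label{EtaEq}
\eta\,Dw=\Lambda(W),
\end{equation}
where $\Lambda(W)(X,X')$ is the right-hand side of \eqref{KillEq}. For $W\in E$ it does not depend on $q$, because $R_0(\cdot,\cdot)W=0$. So $\Lambda$, restricted to $E$, is an invariant tensor of weight $1$. It is parallel along $\ell$, since $R^S(p,\cdot)=0$ and the second Bianchi identity imply $\nabla_pR^S=0$.

Taking the scalar product of \eqref{EtaEq} with $Dw/|Dw|^2$ gives $\eta=(Z,W)$, where $Z$ is an invariant section of $E$ of weight $0$, parallel along $\ell$. By Lemma~\ref{FlatLemma}, the affine function $\eta=1+(W,x)$ is bounded on $E_o$. Hence $W=0$, and \eqref{EtaEq} gives $Dw=0$. This contradiction proves the theorem.
\hfill$\square$

\section{Proof of Theorem~\ref{ClassTh}}
\label{ClassSec}

By Theorem~\ref{ParTh}, $\g$ is of type 2 or 4, and we take $p$ to be parallel.

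Let $E$ be a block. By Lemma~\ref{CurvLemma}(c), the restriction of $R_0$ to $E$ is the curvature of a locally homogeneous factor of $N$, and $R_0(E,E^\perp)=0$. So if this factor is Ricci-flat, then $E$ is a flat block by Theorem~\ref{RiemTh}(b).

{\bf Case 1.} Suppose that $\g$ is of type 4. Let $S_2\subset S$ be the parallel subbundle defined by $\R^{n-m}$. An element of $\g$ with projection $A\in\h$ sends $Y\in\hat S_2$ to $(\psi(A),Y)p$. Thus $\psi$ is a non-zero parallel invariant tensor of weight $1$.

Choose a block $E$ with $\psi(\h_E)\ne0$. Then $\h_E$ has non-trivial center. By Schur's lemma,
$$\h_E=[\h_E,\h_E]\oplus\R J,$$
where $J$ is an orthogonal complex structure on $E$. The kernel of $\psi$ in $\h_E$ is $[\h_E,\h_E]\subset\su(E,J)$.

For $X,X'\in E$ and $Y\in S_2$ we have $R(X,X')Y=0$ by Lemma~\ref{CurvLemma}(c). Hence $\psi(R_0(X,X'))=0$. So the corresponding factor of $N$ is K\"ahler and Ricci-flat, and $E$ is a flat block.

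Formula \eqref{ExpEq}, applied to the parallel invariant tensors $\psi$ and $J$, shows that $c=0$ and that the operators $B(x)$ commute with $J$. By Lemma~\ref{FreqLemma}, there is $\mu\ne0$ with
$$0\ne\mu\wedge\beta_\mu\in\h_E\otimes\C,\qquad B(x)\beta_\mu=i(\mu,x)\beta_\mu.$$
The operator $\mu\wedge\beta_\mu$ commutes with $J$, so its image $\Span\{\mu,\beta_\mu\}$ equals $\Span\{\mu,J\mu\}$. The latter space is annihilated by all $B(x)$, whereas $\beta_\mu$ is not. So type 4 is impossible.

{\bf Case 2.} Suppose that $\g=\h\ltimes\R^n$ and that $\h$ is not of symmetric type. By Theorem~\ref{RiemTh}, there is a block $E$ such that $\h_E$ annihilates a spinor $s\ne0$. This block is flat, and we use the notation of \eqref{SumEq}. The theorem follows from the next two lemmas.

\begin{lemma}
\label{SuLemma}
One has $\dim E=4$, $\h_E=\su(2)$ and $c\ne0$. On $L$,
\begin{equation}
\label{PEq}
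P(X)=2\re\big(e^{(k,x)}(k,X)\,k\wedge\beta\big),\qquad k=c+i\mu,
\end{equation}
where $c,\mu,\re\beta,\im\beta$ is an orthogonal basis of $E_o$.
\end{lemma}

\begin{proof}
Let $e_j$ be an orthonormal basis of $E$. In the Clifford algebra, $\sum_je_j\cdot P(e_j)$ is the sum of a 3-form and a non-zero multiple of the real vector $\sum_jP(e_j)e_j$. The 3-form vanishes by \eqref{CycEq}. Since the whole expression annihilates $s$, we get $\sum_jP(e_j)e_j=0$.

For each $\mu$ with $k_\mu\ne0$ and $P_\mu\ne0$, this gives
$$(k_\mu,k_\mu)\beta_\mu-(k_\mu,\beta_\mu)k_\mu=0,$$
so $(k_\mu,k_\mu)=0$. That is, $|\mu|=|c|$ and $\mu\perp c$. By Lemma~\ref{FreqLemma}(a), $c\ne0$. Therefore all terms of \eqref{SumEq} are of this kind, and $\mu\ne0$ in each of them. Being eigenvectors of the skew-symmetric operators $B(x)$, the vectors $\beta_\mu$ are orthogonal to $U$, and $(\beta_\mu,\beta_{\mu'})=0$ unless $\mu'=-\mu$. We may take $\beta_{-\mu}=\overline{\beta_\mu}$.

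Suppose that $P_\mu$ and $P_{\mu'}$ are non-zero for some $\mu'\ne\pm\mu$. Then
$$[k_\mu\wedge\beta_\mu,\ k_{\pm\mu'}\wedge\beta_{\pm\mu'}]=\big(|c|^2\mp(\mu,\mu')\big)\,\beta_\mu\wedge\beta_{\pm\mu'},$$
and both coefficients are non-zero. Adding complex conjugates, we find $\re\beta_\mu\wedge\re\beta_{\mu'}\in\h_E$. But the product of two non-zero orthogonal real vectors acts invertibly on spinors, so it cannot annihilate $s$. Hence only one pair $\pm\mu$ occurs. This gives \eqref{PEq} with four non-zero orthogonal vectors $c,\mu,\re\beta,\im\beta$.

Let $E_1\subset E$ be spanned by the images of the operators $P(X)$, and let $\Pi$ be the orthogonal projection onto $E_1$. It is an invariant tensor of weight $0$ and rank $4$. By \eqref{PEq} and \eqref{CodazziEq}, $D\Pi$ vanishes at $o$, hence everywhere. Equation \eqref{RicciEq} gives $D_X\Pi'=[P(X),\Pi]=0$. So $\Pi'$ is constant on $L$, while its norm is $e^{(c,x)}|\Pi'(0)|$ by \eqref{ExpEq}. Thus $\Pi'=0$.

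So $E_1$ is parallel, and $E=E_1$ by irreducibility. An irreducible subalgebra of $\so(4)$ annihilating a non-zero spinor is $\su(2)$.
\end{proof}

\begin{lemma}
One has $E=S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{CurvLemma}(c), the formula
$$R(X,q)Y=\tau(X,Y)\,p,\qquad X\in\hat E,\quad Y\in\hat E^\perp,$$
defines an invariant section $\tau$ of $E^*\otimes(E^\perp)^*$ of weight $2$. We first show that $\tau=0$.

The gradient of $\log|P|$ along the leaves is an invariant section of $E$ of weight $0$. It equals $c$ at $o$, and we denote it by $c$ as well. By \eqref{CodazziEq}, $P$ and $c$ are parallel along $E^\perp$.

Given $Y\in\hat E^\perp_o$, take a Killing field $K$ with $K(o)=Y$. At $o$, equation \eqref{InvEq} gives
$$b_KP+B_K\cdot P=0,\qquad B_Kc=0.$$
Taking the scalar product of the first equation with $P$ yields $b_K=0$. Then $B_K$ preserves the plane $\Span\{c,\mu\}$, which is the orthogonal complement of $\ker P$ in $E$. Since $B_Kc=0$, it vanishes on this plane. Formula \eqref{PEq} and $B_K\cdot P=0$ now force $B_K\beta=0$. So $B_K|_E=0$ at $o$.

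By \eqref{KostantEq}, $b_K$ and $B_K$ are constant on $L$. Hence on $L$ we have $\Phi_KX=(W,X)p$ for $X\in\hat E$, where $W$ is a section of $E$. In particular, the class of $K$ in $S$ is parallel along $L$, so it is equal to $Y\in E^\perp$. Then $\nabla_X\Phi_K=R(X,K)=0$ for $X\in\hat E$, so $W$ is constant too. Lemma~\ref{KillLemma} gives
$$(D_X\tau)(X',Y)=\big(P(X)X'+P(X')X,\,W\big),\qquad X,X'\in E.$$

By Lemma~\ref{FlatLemma}, this identity extends to all $x\in E_o$. Its right-hand side is $O(e^{(c,x)})$. Letting $Y$ run through a basis, we see that the derivative of $\tau$ along $E$ has norm $O(e^{(c,x)})$. But this derivative is invariant of weight $2$, so its norm is a constant multiple of $e^{2(c,x)}$. Therefore it vanishes. By \eqref{ExpEq}, $2|c|^2\tau+B(c)\cdot\tau=0$ at $o$. As $B(c)$ is skew-symmetric, $\tau=0$.

Put $\mathcal F=\hat E^\perp$, and let $\Omega$ be the curvature of this parallel subbundle. We have shown that $R(X,Z)$ vanishes on $\mathcal F$ for all $X\in\hat E$ and all $Z$. The metric identifies $\mathcal F$ with the annihilator of $\hat E$, so $\Omega$ is a section of $\mathcal F^{\otimes2}\otimes\End\mathcal F$. The second Bianchi identity gives $\nabla_X\Omega=0$ for $X\in\hat E$. By the Ricci identity and induction, $\Omega_j=\nabla^j\Omega$ is a section of $\mathcal F^{\otimes(j+2)}\otimes\End\mathcal F$, and $\nabla_X\Omega_j=0$ for $X\in\hat E$.

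Take a Killing field $K$ with $K(o)\in\hat E$ projecting to $c$. Applying \eqref{InvEq} to $P$ gives $b_K=|c|^2>0$. Since $\mathcal L_K\Omega_j=0$ and $\nabla_K\Omega_j=0$ at $o$, we have $\Phi_K\cdot\Omega_j=0$ at $o$.

Grade all tensor spaces at $o$ by the real parts of the eigenvalues of $\Phi_K$. Then $\mathcal F_o=F_0\oplus\ell_o$, where $F_0$ has degree $0$ and $\ell_o$ has degree $b_K$. The values of $\Omega_j$ annihilate $\ell$. So $\Omega_j$ lies in the tensor product of the spaces $\mathcal F_o$ and $\operatorname{Hom}(F_0,F_0\oplus\ell_o)$, all of which have only non-negative degrees. Being annihilated by $\Phi_K$, the tensor $\Omega_j$ has degree $0$. Hence its values preserve $F_0$.

These values span the restriction of $\g$ to $\mathcal F_o$. So $F_0$ is a $\g$-invariant Euclidean subspace, and it is zero by weak irreducibility. Since $F_0\cong E_o^\perp$, the lemma follows.
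\end{proof}

Thus in Case 2 we have $n=4$ and $\g=\su(2)\ltimes\R^4$. Theorem~\ref{ClassTh} is proved.
\hfill$\square$

\section{Realization of the holonomy algebras}
\label{RealSec}

We now prove Theorem~\ref{RealTh}. In each case we give a metric on a simply connected manifold together with a transitive solvable group of isometries of the same dimension. Such a group acts simply transitively.

{\bf Realization of $\so(1,n+1)$.} The metric
$$t^{-2}\Big(-dt^2+\sum_{i=1}^{n+1}(dx^i)^2\Big),\qquad t>0,$$
has non-zero constant curvature. It is invariant under the dilations and the translations in the coordinates $x^i$.

{\bf Realization of $\h\ltimes\R^n$.} Let $\h$ be of symmetric type. It is the holonomy algebra of
$$N=\R^{n_0}\times N_1\times\dots\times N_r,$$
where the $N_\alpha$ are irreducible symmetric spaces of non-compact type. Identify $N_1\times\dots\times N_r$ with its solvable Iwasawa group $G$. Choose a homomorphism $\chi:G\to\R$ which is non-trivial on each factor. On $\R\times N\times\R$ consider the metric
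$$g=2\,dv\,du+g_N+H\,(du)^2,\qquad H=|x|^2+\chi(\gamma),\qquad (x,\gamma)\in\R^{n_0}\times G.$$
For $r=0$ this is a Cahen--Wallach space \cite{CW}. Direct substitution shows that $g$ is preserved by the translations in $u$ and $v$ and by the maps
\begin{align*}
(v,x,\gamma,u)&\mapsto\big(v-\tfrac12\chi(a)u,\ x,\ a\gamma,\ u\big), && a\in G,\\
(v,x,\gamma,u)&\mapsto\big(v-e^u(y,x)-\tfrac12e^{2u}|y|^2,\ x+e^uy,\ \gamma,\ u\big), && y\in\R^{n_0}.
\end{align*}
These maps generate a transitive solvable group of dimension $n+2$.

The field $p=\partial_v$ is parallel, and the connection on $S$ is the pull-back of the Levi-Civita connection of $N$. So the holonomy algebra $\g$ is contained in $\so(n)\ltimes\R^n$ and projects onto $\h$. For $q=\partial_u-\frac12H\partial_v$ and $X,Y$ tangent to $N$ we have
$$P=0,\qquad R(X,q,Y,q)=\tfrac12\Hess H(X,Y).$$
Hence $\g\cap\R^n$ contains the image of $\Hess H$. This form is block diagonal and non-degenerate on $\R^{n_0}$. It is non-zero on each $N_\alpha$, since $N_\alpha$ has no non-zero parallel vector field. As $\g\cap\R^n$ is $\h$-invariant, it equals $\R^n$. Thus $\g=\h\ltimes\R^n$.

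{\bf Realization of $\su(2)\ltimes\R^4$.} On $\R\times\C^2\times\R$ with coordinates $v,z,\zeta,u$ consider
$$g=2\,du\,(dv+A)+|dz|^2+|d\zeta|^2,\qquad A=\re\big(e^z\,d\bar\zeta\big).$$
This metric is preserved by the translations in $u,v,\zeta$ and by the maps
$$(v,z,\zeta,u)\mapsto\big(e^sv,\ z+s+it,\ e^{it}\zeta,\ e^{-s}u\big),\qquad s,t\in\R.$$
Together they form a transitive solvable group of dimension six. Compensating an exponential factor by a boost is the mechanism behind the three-dimensional homogeneous pp-waves of \cite{GGN}. Here the phase is compensated by a rotation as well.

The field $p=\partial_v$ is parallel. In the coordinate frame, the connection form of $S$ is $\frac12F\,du$, where
$$F=dA=\re\big(e^z\,dz\wedge d\bar\zeta\big).$$
The values of $F$ are primitive $(1,1)$-forms, so $\h\subset\su(2)$. The operators $P(X)=\frac12\partial_XF$ span the real and imaginary parts of $dz\wedge d\bar\zeta$, which generate $\su(2)$. So $\h=\su(2)$.

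Finally, $R_0=0$ and $R(X,X',Y,q)=(P(Y)X,X')$, so some operator $R(X,X')$ is a non-zero element of $\g\cap\R^4$. Since $\su(2)$ is irreducible on $\R^4$, we conclude that $\g=\su(2)\ltimes\R^4$. Theorem~\ref{RealTh} is proved.
\hfill$\square$

\end{document}
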